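\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title[Regularity for mixed operators: a short proof]{A short proof of regularity\\
for mixed local and nonlocal elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorems of Su, Valdinoci, Wei and Zhang
for the problem
\[
\begin{cases}
-\Delta u+(-\Delta)^s u=g(x,u) & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega.
\end{cases}
\]
The $L^\infty$ estimate for weak solutions, critical growth included, comes from
one inequality between level sets. For $s\in(0,\frac12]$, the $W^{2,p}$ and
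$C^{1,\alpha}(\overline\Omega)$ results come from one bound on second differences
and the Fredholm alternative. No barrier, maximum principle, fixed point argument
or bootstrap of exponents is needed for the mixed operator.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the regularity theory of the mixed local and nonlocal operator
\[
\cL=-\Delta+(-\Delta)^s,\qquad s\in(0,1),
\]
where
\begin{equation}\label{eq:PV}
(-\Delta)^s u(x)=c_{n,s}\,\mathrm{PV}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.
\end{equation}
Any positive constant $c_{n,s}$ would do. We take $c_{n,s}=2$, which matches the
weak formulation used in~\cite{SVWZ22}.

The operator $\cL$ describes a diffusion in which Brownian motion is combined with
long jumps, as in the population model of~\cite{DV21}. The literature on it covers
maximum principles~\cite{BDVV22}, eigenvalue problems~\cite{BDVV23}, interior
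regularity~\cite{GK22,DFM24} and boundary regularity~\cite{BMS23,SVWZ25,AAC25}.
The $W^{2,p}$ theory of second order integro-differential operators is older,
see~\cite{BL84,GL84,GM02}.

Our aim is to give simpler proofs of the three theorems obtained by Su, Valdinoci,
Wei and Zhang~\cite{SVWZ22} in their study of
\begin{equation}\label{eq:main}
\begin{cases}
\cL u=g(x,u) & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^n$ is bounded and open, $n>2s$,
$2^*_s:=\frac{2n}{n-2s}$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$. Weak solutions
and the space $X^1_0$ are defined in Section~\ref{sec:prelim}.

The first result needs no regularity of $\partial\Omega$ and no sign condition on~$u$.

\begin{Theorem}\label{th:bounded}
Let $s\in(0,1)$ and let $u\in X^1_0$ be a weak solution of~\eqref{eq:main}.
Suppose that, for some $c>0$ and $q\in[2,2^*_s]$,
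\begin{equation}\label{eq:growth}
|g(x,t)|\leqslant c\,(1+|t|^{q-1})\qquad\text{for a.e. $x\in\Omega$ and all $t\in\R$.}
\end{equation}
Then $u\in L^\infty(\Omega)$ and, for every $\beta>1$,
\begin{equation}\label{eq:sup}
\|u\|_\infty\leqslant C_0\left(1+\int_\Omega|u|^{2^*_s\beta}\,dx\right)^{\frac{1}{2^*_s(\beta-1)}},
\end{equation}
with $C_0$ depending only on $c$, $n$, $s$ and $\beta$.
\end{Theorem}

The choice $\beta=\frac{2^*_s+1}{2}$ gives \cite[Theorem~1.1]{SVWZ22}. The proof
there, like those of the extensions in~\cite{SVWZ25,CSZ25}, first gains
integrability by an absorption argument and then runs a Moser iteration. We use
instead the truncation method of De Giorgi and Stampacchia~\cite{DG57,Sta65}. This
method was applied to $\cL$ in~\cite{BDVV22,BDVV23}, for linear equations and
eigenfunctions, and it is known to handle critical growth for local equations, see
e.g.~\cite{HKWZ22}. We apply it to the integral of $|u|^{2^*_s}$ over $\{|u|>k\}$.
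Then the exponent never changes, nothing has to be absorbed, and~\eqref{eq:sup} is
just Chebyshev's inequality.

The second result is \cite[Theorem~1.2]{SVWZ22}.

\begin{Theorem}\label{th:C1a}
In the setting of Theorem~\ref{th:bounded}, let $s\in(0,\frac12]$ and let
$\partial\Omega$ be of class $C^{1,1}$. Then $u\in C^{1,\alpha}(\overline\Omega)$
for every $\alpha\in(0,1)$.
\end{Theorem}

It rests on the following linear result. This is \cite[Theorem~1.4]{SVWZ22}, whose
estimate has an additional term $\|u\|_p$ on the right.

\begin{Theorem}\label{th:W2p}
Let $s\in(0,\frac12]$, let $\partial\Omega$ be of class $C^{1,1}$ and let
$1<p<+\infty$. For each $f\in L^p(\Omega)$ there is exactly one
$u\in W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$, extended by zero outside $\Omega$,
such that
\[
-\Delta u+(-\Delta)^s u=f\qquad\text{a.e. in }\Omega.
\]
It satisfies $\|u\|_{W^{2,p}(\Omega)}\leqslant C_1\|f\|_p$, with $C_1$ depending
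only on $\Omega$, $n$, $s$ and $p$.
\end{Theorem}

In~\cite{SVWZ22}, the $L^p$ norm of $(-\Delta)^s u$ is estimated separately for
$s<\frac12$ and $s=\frac12$, the latter with five regions of integration and three
ranges of~$p$. The equation $\cL u+\lambda u=f$ is then solved for large $\lambda$
by a contraction, and $\lambda$ is removed by means of a barrier, the maximum
principle and a second iteration. The later paper~\cite{PY25} adapts this scheme
to general stable operators.

Two observations replace these steps. First, if the increment $h$ is frozen and the
$L^p$ norm in $x$ is taken before integrating in $h$, the second difference of $u$
is $O(|h|^{1+\theta})$ for some $\theta>0$. This makes $(-\Delta)^s$ a compact
perturbation of $-\Delta$, for all $s\leqslant\frac12$ and all $p$ at once. Second,
the Fredholm alternative leaves only injectivity or surjectivity to be checked. The
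energy identity gives the former for $p\geqslant2$, and density of $L^2$ in $L^p$
gives the latter for $p<2$.

The ingredients have precedents. Treating the nonlocal term as a compact
perturbation is classical for jumps that stay in $\overline\Omega$, where it is
combined with a maximum principle, see e.g.~\cite{Tai96}. A compactness property
like that of Lemma~\ref{lem:compact} is proved for a Neumann problem
in~\cite{CEF24}. The H\"older and Sobolev inequalities are used near the boundary
already in~\cite{SVWZ22}. The contribution of this note is the shorter route, which
relies only on the standard facts listed in the next section.

\section{Preliminary facts}\label{sec:prelim}

Functions on $\Omega$ are always extended by zero to $\R^n$. If
$v\in W^{1,p}_0(\Omega)$, this extension lies in $W^{1,p}(\R^n)$ and its gradient
vanishes a.e.\ outside $\Omega$. We also recall that
\begin{equation}\label{eq:translation}
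\|v(\cdot+h)-v\|_{L^r(\R^n)}\leqslant|h|\,\|\nabla v\|_{L^r(\R^n)}
\qquad\text{for } v\in W^{1,r}(\R^n),\ 1<r<+\infty,
\end{equation}
see \cite[Propositions~9.3 and~9.18]{Bre11}.

Let $X^1_0$ be the space of zero extensions\footnote{This is the space used
in~\cite{SVWZ25}. In~\cite{SVWZ22}, membership in $H^1_0(\Omega)$ is stated as a
property of $X^1_0$ (Remark~2.1 there) rather than as part of its definition. For
$s<\frac12$ it has to be imposed, since the indicator function of a smooth bounded
set then lies in $H^s(\R^n)$.} of functions in $H^1_0(\Omega)$, with the inner product
\[
\langle u,v\rangle:=\int_\Omega\nabla u\cdot\nabla v\,dx
+\iint_{\R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy.
\]
The double integral converges absolutely: write $y=x+h$ and
use~\eqref{eq:translation} with $r=2$ for $|h|\leqslant1$.

\begin{Definition}
A function $u\in X^1_0$ is a weak solution of~\eqref{eq:main} if
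\begin{equation}\label{eq:weak}
\langle u,\varphi\rangle=\int_\Omega g(x,u(x))\,\varphi(x)\,dx
\qquad\text{for all }\varphi\in X^1_0.
\end{equation}
\end{Definition}

For $1<p<+\infty$ we set $Y_p:=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$, with the norm
of $W^{2,p}(\Omega)$. Besides the embedding theorems of Sobolev, Morrey and Rellich,
we use three classical results.
\begin{itemize}
\item[(A)] \emph{Fractional Sobolev inequality} \cite[Theorem~6.5]{DPV12}. There is
$S=S(n,s)$ such that $\|v\|_{2^*_s}^2\leqslant S\langle v,v\rangle$ for all
$v\in X^1_0$.
\item[(B)] \emph{$L^p$ theory of the Laplacian}
\cite[Theorem~9.15 and Lemma~9.17]{GT01}. If $\partial\Omega$ is of class $C^{1,1}$
and $1<p<+\infty$, then $-\Delta:Y_p\to L^p(\Omega)$ is an isomorphism.
\item[(C)] \emph{Fredholm alternative} \cite[Theorem~6.6]{Bre11}. If $J:Y\to Z$ is an
isomorphism of Banach spaces and $T:Y\to Z$ is linear and compact, then $J+T$ has
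closed range, and it is injective if and only if it is surjective.
\end{itemize}

\section{$L^\infty$ regularity of weak solutions}\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
Write $Q:=2^*_s$ and $\gamma:=\frac Q2-1>0$. By (A), the quantity
\[
a(k):=\bigg(\int_{\{|u|>k\}}|u|^Q\,dx\bigg)^{1/Q}
\]
is finite, and it decreases to $0$ as $k\to+\infty$.

\smallskip
\noindent\textbf{Step 1.} \emph{An inequality between two levels.}
Let $\ell>k\geqslant1$ and $v:=(|u|-k)_+\operatorname{sign}u$. Since $v$ is a
nondecreasing $1$-Lipschitz function of $u$ that vanishes where $u=0$, we have
$v\in X^1_0$ and
\[
|\nabla v|^2\leqslant\nabla u\cdot\nabla v,\qquad
(v(x)-v(y))^2\leqslant(u(x)-u(y))(v(x)-v(y)).
\]
Thus $\langle v,v\rangle\leqslant\langle u,v\rangle$. Where $v\neq0$ we have
$|u|>k\geqslant1$, so that $|g(x,u)\,v|\leqslant2c|u|^Q$ by~\eqref{eq:growth}.
Hence (A) and~\eqref{eq:weak} give
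\[
\|v\|_Q^2\leqslant S\langle u,v\rangle=S\int_\Omega g(x,u)\,v\,dx\leqslant2cS\,a(k)^Q.
\]
On $\{|u|>\ell\}$ we have $|v|\geqslant(1-\frac k\ell)|u|$, and therefore
\begin{equation}\label{eq:levels}
a(\ell)\leqslant\sqrt{2cS}\,\frac{\ell}{\ell-k}\,a(k)^{1+\gamma}.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{Boundedness.}
Let $B:=4\sqrt{2cS}$ and fix $\eta=\eta(c,n,s)\in(0,1]$ with
$B\eta^\gamma\leqslant2^{-1/\gamma}$. We claim that
\begin{equation}\label{eq:small}
\text{if $K\geqslant1$ and $a(K)\leqslant\eta$, then $\|u\|_\infty\leqslant2K$.}
\end{equation}
Indeed, by~\eqref{eq:levels} the numbers $a_j:=a\big((2-2^{-j})K\big)$ satisfy
$a_{j+1}\leqslant B\,2^ja_j^{1+\gamma}$. The bound $a_j\leqslant2^{-j/\gamma}\eta$
holds for $j=0$, and if it holds for some $j$, then
\[
a_{j+1}\leqslant B\eta^\gamma a_j\leqslant2^{-(j+1)/\gamma}\eta.
\]
So $a(2K)\leqslant a_j\to0$, which proves~\eqref{eq:small}. Since
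$a(K)\leqslant\eta$ for large $K$, the function $u$ is bounded.

\smallskip
\noindent\textbf{Step 3.} \emph{The estimate.}
Let $M:=\int_\Omega|u|^{Q\beta}\,dx$ and define $K\geqslant1$ by
$K^{Q(\beta-1)}=\eta^{-Q}(1+M)$. Then
$a(K)^Q\leqslant K^{-Q(\beta-1)}M\leqslant\eta^Q$, and~\eqref{eq:small}
yields~\eqref{eq:sup} with $C_0=2\eta^{-1/(\beta-1)}$.
\end{proof}

\begin{remark}
Only $Q>2$, $q\leqslant Q$ and the inequality
$\|v\|_Q^2\leqslant S\langle v,v\rangle$ were used. For $n\geqslant3$ one may thus
replace $2^*_s$ by $\frac{2n}{n-2}$ throughout Theorem~\ref{th:bounded}, which
recovers \cite[Theorem~1.1]{SVWZ25} in these dimensions.
\end{remark}

\section{$C^{1,\alpha}$-regularity}

From now on $s\in(0,\frac12]$ and $\partial\Omega$ is of class $C^{1,1}$. The letter
$C$ denotes constants that depend only on $\Omega$, $n$, $s$ and~$p$.

\subsection{$W^{2,p}$-regularity}

Set $\delta_hu(x):=u(x+h)+u(x-h)-2u(x)$. By the symmetry of the kernel,
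\eqref{eq:PV} becomes
\begin{equation}\label{eq:second}
(-\Delta)^su(x)=-\int_{\R^n}\frac{\delta_hu(x)}{|h|^{n+2s}}\,dh
\end{equation}
at every point where this integral converges absolutely.

\subsubsection{Compactness of $(-\Delta)^s$}

The next lemma is the only place where we estimate the effect of the boundary on
the nonlocal term.

\begin{Lemma}\label{lem:compact}
Let $1<p<+\infty$. For $u\in Y_p$, the integral in~\eqref{eq:second} converges
absolutely for a.e.\ $x\in\Omega$, and $(-\Delta)^s:Y_p\to L^p(\Omega)$ is a compact
linear operator.
\end{Lemma}

\begin{proof}
Fix $r\in(p,+\infty)$ such that $W^{1,p}(\Omega)\hookrightarrow L^r(\Omega)$, and let
$\theta:=\frac1p-\frac1r\in(0,1)$. For $|h|\leqslant1$, consider the strip
\[
\Sigma_h:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\leqslant|h|\}.
\]
Since $\partial\Omega$ is compact and Lipschitz, $|\Sigma_h|\leqslant C|h|$.

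If $x\in\Omega\setminus\Sigma_h$, the segment from $x-h$ to $x+h$ lies in $\Omega$,
and for $u$ smooth in $\Omega$ Taylor's formula reads
$\delta_hu(x)=\int_{-1}^1(1-|t|)\,D^2u(x+th)h\cdot h\,dt$. By Minkowski's inequality
and density, every $u\in W^{2,p}(\Omega)$ satisfies
\[
\|\delta_hu\|_{L^p(\Omega\setminus\Sigma_h)}\leqslant|h|^2\|D^2u\|_p.
\]
For $u\in Y_p$, the zero extension lies in $W^{1,p}(\R^n)$, and
$u,\,|\nabla u|\in L^r(\Omega)$ by the choice of~$r$. So $u\in W^{1,r}(\R^n)$, and
H\"older's inequality and~\eqref{eq:translation} give
\[
\|\delta_hu\|_{L^p(\Sigma_h)}\leqslant|\Sigma_h|^\theta\,\|\delta_hu\|_r
\leqslant C|h|^{1+\theta}\|\nabla u\|_r
\leqslant C|h|^{1+\theta}\|u\|_{W^{2,p}(\Omega)}.
\]
Adding the two estimates, we obtain
\begin{equation}\label{eq:key}
\|\delta_hu\|_p\leqslant C|h|^{1+\theta}\|u\|_{W^{2,p}(\Omega)}
\qquad\text{for }|h|\leqslant1.
\end{equation}

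Let $\varepsilon\in(0,1]$. We use~\eqref{eq:key} for $|h|\leqslant\varepsilon$ and
$\|\delta_hu\|_p\leqslant4\|u\|_p$ for $|h|>\varepsilon$. Since $1+\theta>2s$,
Minkowski's integral inequality yields
\begin{equation}\label{eq:interp}
\begin{split}
\bigg\|\int_{\R^n}\frac{|\delta_hu|}{|h|^{n+2s}}\,dh\bigg\|_p
&\leqslant\int_{\R^n}\frac{\|\delta_hu\|_p}{|h|^{n+2s}}\,dh\\
&\leqslant C\varepsilon^{1+\theta-2s}\|u\|_{W^{2,p}(\Omega)}+C\varepsilon^{-2s}\|u\|_p.
\end{split}
\end{equation}
This proves the absolute convergence and the boundedness of the operator.

Finally, by Rellich's theorem, a sequence in the unit ball of $Y_p$ has a
subsequence $(u_j)$ that is Cauchy in $L^p(\Omega)$. By~\eqref{eq:interp},
\[
\limsup_{i,j\to+\infty}\|(-\Delta)^s(u_i-u_j)\|_p\leqslant C\varepsilon^{1+\theta-2s}
\]
for every $\varepsilon\in(0,1]$. Hence $(-\Delta)^su_j$ converges in $L^p(\Omega)$.
\end{proof}

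\subsubsection{Proof of Theorem~\ref{th:W2p}}

We first record the integration by parts formula
\begin{equation}\label{eq:parts}
\langle u,\varphi\rangle=\int_\Omega\varphi\,\cL u\,dx
\qquad\text{for } u\in Y_2,\ \varphi\in X^1_0.
\end{equation}
For the local term this is Green's formula. For the nonlocal term, a translation in
$x$ shows that
\[
\int_{\R^n}\big(u(x+h)-u(x)\big)\big(\varphi(x+h)-\varphi(x)\big)\,dx
=-\int_\Omega\varphi\,\delta_hu\,dx,
\]
and we integrate this identity against $|h|^{-n-2s}\,dh$. Fubini's theorem applies
by~\eqref{eq:interp} with $p=2$.

\begin{proof}[Proof of Theorem~\ref{th:W2p}]
By (B) and Lemma~\ref{lem:compact}, the alternative (C) applies to
$\cL:Y_p\to L^p(\Omega)$ for every $p\in(1,+\infty)$.

Let $p\geqslant2$. If $u\in Y_p\subset Y_2$ and $\cL u=0$, then
$\langle u,u\rangle=0$ by~\eqref{eq:parts}, so $u=0$. Thus $\cL$ is injective, hence
bijective.

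Let $p<2$. Then $Y_2\subset Y_p$, so the range $\cL(Y_p)$ contains
$\cL(Y_2)=L^2(\Omega)$, which is dense in $L^p(\Omega)$. Since the range is closed,
$\cL$ is surjective, hence bijective.

In both cases $\cL^{-1}:L^p(\Omega)\to Y_p$ is bounded by the open mapping theorem,
and we take $C_1$ to be its norm.
\end{proof}

\subsection{Proof of the $C^{1,\alpha}$-regularity}

\begin{proof}[Proof of Theorem~\ref{th:C1a}]
By Theorem~\ref{th:bounded} and~\eqref{eq:growth}, the function $f:=g(\cdot,u)$ is
bounded. Given $\alpha\in(0,1)$, let $p:=\max\{2,\frac{n}{1-\alpha}\}$, and let
$w\in Y_p$ be the solution of $\cL w=f$ provided by Theorem~\ref{th:W2p}.
By~\eqref{eq:weak} and~\eqref{eq:parts}, we have $\langle u-w,\varphi\rangle=0$ for
all $\varphi\in X^1_0$, and the choice $\varphi=u-w$ gives $u=w$. Hence
$u\in W^{2,p}(\Omega)$, and this space embeds in $C^{1,\alpha}(\overline\Omega)$ by
Morrey's theorem.
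\end{proof}

\end{document}
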